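\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\mathrm e}\renewcommand{\d}{\mathrm d}
\newcommand{\ee}{\mathbf e}\newcommand{\vv}{\varepsilon}
\newcommand{\ls}{\lesssim}\newcommand{\D}{\mathscr D}

\title{\bf Degenerate SPDEs with Measurable Local Drifts:\\
Strong Solutions and a Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strong existence and pathwise uniqueness are proved for parabolic systems of
any order in time on the $d$-dimensional torus, driven by space-time white
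noise, with a bounded Borel drift that depends pointwise on all components of
the state. The noise acts on one component only. For the model second order
system, this removes both the H\"older condition of order above $2/3$ and the
Dini condition of Wang and Zhang. There is one exceptional case, in which $d=1$
and the state consists of the time derivatives of the solution. In that case
the exact H\"older threshold is found. For the structurally damped beam it
equals $1/10$.
\end{abstract}

\section{Introduction}

Let $\T=\R^d/\Z^d$, and let $\Lambda=(-\Delta)^\theta$ on $\T$, with eigenvalues
$\lambda_j=|2\pi j|^{2\theta}$, $j\in\Z^d$. Let $W$ be a cylindrical Brownian
motion on $L^2(\T;\R^m)$. Fix $n\ge2$, $\gamma\in\R$ and a real polynomial
$P(\mu,\lambda)=\mu^n+c_1\mu^{n-1}\lambda+\dots+c_n\lambda^n$, and put
$D=\partial_t+\gamma\Lambda$. We study the equation
\begin{equation}\label{eq}
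P(\partial_t,\Lambda)u=b_t\big(x,D^{n-1}u,\dots,Du,u\big)+\dot W
\end{equation}
for an $\R^m$-valued field $u$, where
$b:[0,\infty)\times\T\times\R^{nm}\to\R^m$ is Borel. The following conditions
are in force throughout.
\begin{enumerate}
\item[\bf(H1)] $\theta>d/2$.
\item[\bf(H2)] All roots of $P(\cdot,1)$ have negative real part.
\end{enumerate}
The state is $Z=(Z^1,\dots,Z^n)$ with $Z^k=D^{n-k}u$. The noise enters only the
equation for $Z^1$, and {\bf(H1)} makes this component a function. We
abbreviate $b_t(x,Z(t,x))$ to $b(Z)$.

Let $K_k(\cdot,\lambda)$ be the function which vanishes for $t\le0$ and has
Laplace transform $(\mu+\gamma\lambda)^{n-k}/P(\mu,\lambda)$. Set
$K_k(t,x)=\sum_jK_k(t,\lambda_j)\e^{2\pi\mathrm ij\cdot x}$ and
$K=(K_1,\dots,K_n)$. We write $*$ for space-time convolution, extend fields by
zero to $t<0$, and put $\Xi=K*\dot W$. For a deterministic initial value
$Z(0)\in L^2(\T;\R^{nm})$, let $Z^0$ be the state of the solution to
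$P(\partial_t,\Lambda)u=0$.

\begin{defn}
A solution to \eqref{eq} is a field $Z$, adapted to a filtration for which $W$
is a cylindrical Brownian motion, such that $Z-Z^0$ is continuous and, almost
surely,
\[
Z=Z^0+\Xi+K*b(Z).
\]
It is called strong if it is adapted to the completed filtration of $W$.
\end{defn}

When the noise is non-degenerate, a bounded measurable drift is enough for
strong well-posedness. This is due to Zvonkin \cite{Z} and Veretennikov
\cite{V} for SDEs, and to Gy\"ongy and Pardoux \cite{GP} for the stochastic heat
equation; see also \cite{DFPR,ABLM}. For degenerate equations, the known
results ask for regularity in the components without noise. In finite
dimensions, the H\"older exponent in the $k$-th component of a chain is taken
above $(2k-2)/(2k-1)$ in \cite{C,CHM}. Wang and Zhang \cite{WZ} treated Hilbert
spaces, with an exponent above $2/3$ in the noiseless component and a Dini
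modulus in the other. Their main application is a second order system of the
form \eqref{eq}. Our aim is to find out how much regularity such systems
really need. The answer is that, with one exception, they need none.

Let $\varphi$ be a smooth compactly supported probability density on $\R$, and
let $\varphi_\vv=\vv^{-1}\varphi(\cdot/\vv)$. We denote by $b^\vv$ the
convolution of $b$ with $\varphi_\vv$ in each of the $nm$ state variables, and
by $Z^\vv$ the solution with drift $b^\vv$.

\begin{thm}\label{T1}
Assume that $d\ge2$ or $\gamma\ne0$.
\begin{enumerate}
\item[$(1)$] If $b$ is bounded, then for every initial value \eqref{eq} has a
strong solution $Z$, and pathwise uniqueness holds. Moreover, for every $T>0$,
\[
\lim_{\vv\downarrow0}\P\big(\|Z-Z^\vv\|_{L^2([0,T]\times\T)}>\vv^{1/(20n)}\big)=0 .
\]
\item[$(2)$] Strong existence and pathwise uniqueness also hold if, on bounded
time intervals, $|b_t(x,y)|\le C(1+|y|)$ and $Z^0$ is bounded. The latter is
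true for smooth initial values.
\end{enumerate}
\end{thm}

\paragraph{Example 1.1.}
For $n=2$, $\gamma=1$ and $P=(\mu+\lambda)^2$, the pair $(X,Y)=(u,Du)$ solves
\[
\begin{cases}
\d X_t=\{Y_t-(-\Delta)^\theta X_t\}\d t,\\
\d Y_t=\{b_t(x,Y_t,X_t)-(-\Delta)^\theta Y_t\}\d t+\d W_t.
\end{cases}
\]
This is \cite[Example 1.1]{WZ} with periodic boundary conditions. In the same
range $\theta>d/2$, Theorem \ref{T1} gives a unique strong solution for every
bounded Borel $b$. Taking $P=(\mu+\lambda)^n$ gives the same conclusion for
chains of any length.

\medskip
In the remaining case some regularity is necessary, and we determine exactly
how much.

\begin{thm}\label{T2}
Let $d=1$ and $\gamma=0$, so that $Z^k=\partial_t^{n-k}u$. Put
\[
\alpha_*=\frac12-\frac{2\theta}{(4n-2)\theta-1}.
\]
\begin{enumerate}
\item[$(1)$] The conclusions of Theorem $\ref{T1}(1)$ hold if $b$ is bounded and
\begin{equation}\label{hol}
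|b_t(x,y)-b_t(x,\tilde y)|\le C|y-\tilde y|^{\alpha_*}
\quad\text{whenever }y^1=\tilde y^1 .
\end{equation}
\item[$(2)$] For every $\alpha\in(0,\alpha_*)$ and every initial value, there is
a bounded Borel $b$, which is $\alpha$-H\"older in $y$ uniformly in $(t,x)$,
such that \eqref{eq} has a solution which is unique in law, pathwise uniqueness
fails, and there is no strong solution.
\end{enumerate}
\end{thm}

\paragraph{Example 1.2.}
Consider the structurally damped beam
\[
\partial_t^2u-\rho\,\partial_x^2\partial_tu+\partial_x^4u
=b_t(x,\partial_tu,u)+\dot W,\qquad \rho>0,\ x\in\R/\Z .
\]
Pathwise uniqueness holds for all bounded Borel $b$ which are $\alpha$-H\"older
in $u$ if and only if $\alpha\ge\frac1{10}$. If $b$ does not depend on
$\partial_tu$, we are free to choose $\gamma\neq0$, and then no continuity is
needed.

\medskip
The gain comes from averaging in space. For $k\ge2$, the component $Z^k$ is too
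smooth in time to average $\nabla b(Z)$ at a single point. However, its spatial
gradient remains non-degenerate when $Z$ is given, and so does its time
derivative if $\gamma\ne0$. As a result, the derivative of $b^\vv$ in this
component, evaluated along $Z$, is no larger than a white noise of variance
$\log(1/\vv)$. We show that such a potential amplifies errors by a factor
$\vv^{-o(1)}$ only, whereas the error made by mollifying $b$ is a positive power
of $\vv$. No Kolmogorov equation is used.

Wave and beam equations with H\"older drifts have been studied as abstract
evolution equations in \cite{MP,AMP,AB}. Those papers, like \cite{WZ}, allow
non-local drifts and other boundary conditions, so their results are not
contained in ours. In particular, we do not treat Dirichlet conditions. Two
recent papers go below $2/3$. Butkovsky, Gasteratos and Salins \cite{BGS} use
the local form of a drift $b(u)$ in the wave equation, and reach exponents above
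$1/2$ for white noise when $d=1$. Chen and Hao \cite{CH} reach $1/2$ for kinetic
SDEs with a force $b(x)$ by averaging over the velocity, a mechanism related to
ours. Several tools below are borrowed. Derivative formulas based on explicit
controls are used in \cite{GW,WZ}. Moment bounds for the averaged gradient of a
drift go back to Davie \cite{Da} and Catellier and Gubinelli \cite{CG}.
Girsanov's theorem along the segment between two solutions is used in
\cite{FF}. The counterexample follows the scheme of Hess-Childs and Rowan
\cite{HR} for SDEs, in which a random drift acts on one scale after another and
the Berry--Esseen theorem separates two solutions.

Section 2 contains correlation estimates for the linear equation. In Section 3
they are used to compare an arbitrary solution with $Z^\vv$. Section 4
constructs the drift of Theorem \ref{T2}(2), and Section 5 proves the two
theorems.

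\section{Correlation estimates for the linear equation}

Replacing $b_t(x,y)$ by $b_t(x,Z^0(t,x)+y)$, we assume from now on that $Z^0=0$.
In this section and the next, $T\ge1$ is fixed and $b$ is bounded. Either
$d\ge2$ or $\gamma\ne0$, and then we put $\alpha=0$; or $d=1$, $\gamma=0$ and
\eqref{hol} holds, and then we put $\alpha=\alpha_*$. We write $z=(t,x)$, and
$\|\cdot\|$ denotes the norm of $L^2(\R\times\T)$ or the corresponding operator
norm. Constants implied by $\ls$ may depend on $T$ and the data, but not on
$\vv$, which is taken small. Put
\[
\nu=\frac d{2\theta}<1,\qquad H=\frac{1-\nu}2,\qquad H_k=k-1+H,\qquad
J=\log\frac1\vv .
\]
For $d=1$ we have $2-2\alpha_*=1+1/H_n$.

By homogeneity and {\bf(H2)}, there is $c>0$ such that
\begin{equation}\label{ker}
|K_k(t,\lambda)|+t|\partial_tK_k(t,\lambda)|\ls t^{k-1}\e^{-c\lambda t},\qquad t>0.
\end{equation}
Counting eigenvalues gives
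\begin{equation}\label{weyl}
\sum_j\e^{-t\lambda_j}\ls1+t^{-\nu}\quad(t>0),\qquad
\sum_j\big(t\wedge\lambda_j^{-1}\big)\ls t^{2H}\quad(t\le T).
\end{equation}
Hence, for $t\le T$,
\begin{equation}\label{L2}
\|K_k(t,\cdot)\|_{L^2(\T)}\ls t^{H_k-1/2},\qquad\|1_{[0,t]}K_k\|\ls t^{H_k}.
\end{equation}
In the same way, translations of $1_{[0,2T]}K_k$, measured in
$L^2((-\infty,T]\times\T)$, are H\"older continuous, with exponent $H$ in time.
So the fields $K*f$ with $|f|\le1$ are uniformly H\"older continuous, with
exponent $H$ in time. By Kolmogorov's criterion, $\Xi$ is H\"older continuous,
with any exponent below $H$ in time. By \eqref{L2} and Picard iteration, a
bounded drift which is Lipschitz in $y$ gives a unique solution for each path
of $\Xi$. In particular, $Z^\vv$ is well defined and strong.

A coordinate vector $\ee$ of $\R^{nm}=(\R^m)^n$ has \emph{level} $k$ if it lies
in the $k$-th factor. We call $\Phi\in L^2(\R_+\times\T;\R^m)$ an
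\emph{$\ee$-control at $z$} if $(K*\Phi)(z)=\ee$. It \emph{avoids} $z'$ if
$(K*\Phi)(z')=0$.

\begin{lem}\label{control}
Let $\ee$ have level $k$, and let $0<t\le T$.
\begin{enumerate}
\item[$(1)$] For $0<\tau\le t$, there is an $\ee$-control at $z$ with
$\|\Phi\|\ls\tau^{-H_k}$ which avoids every $z'$ with $|t'-t|\ge\tau$.
\item[$(2)$] Let $|t'-t|\le t$ and
$\vartheta:=1\wedge\big(t^{-1/(2\theta)}|x-x'|+|\gamma||t-t'|/t\big)>0$. There is
an $\ee$-control at $z$ with $\|\Phi\|\ls t^{-H_k}/\vartheta$ which avoids $z'$.
\end{enumerate}
\end{lem}

\begin{proof}
We may take $m=1$. Let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$, and let
$N\ge4$ be an integer with $N\asymp\tau^{-1/(2\theta)}$. Let $E$ be the space of
real trigonometric polynomials with frequencies in the cube $|j|_\infty\le N$.
For $\phi\in E$, put
\[
\psi(r)=\chi\Big(\frac{r-t}\tau\Big)\frac{(r-t)^{n-k}}{(n-k)!},\qquad
U(r,\cdot)=\psi(r)\e^{-\gamma(r-t)\Lambda}\phi,\qquad
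\Phi=P(\partial_r,\Lambda)U .
\]
Since $U$ vanishes near $r=0$,
\[
K_l*\Phi=D^{n-l}U=\psi^{(n-l)}(r)\e^{-\gamma(r-t)\Lambda}\phi,\qquad 1\le l\le n.
\]
Thus $\Phi$ is an $\ee$-control at $z$ if $\phi(x)=1$. It avoids $z'$ if
$|t'-t|\ge\tau$, or if $(\e^{-\gamma(t'-t)\Lambda}\phi)(x')=0$. As
$\lambda_j\ls1/\tau$ on the cube, we have
$\|\Phi\|\ls\tau^{1/2-k}\|\phi\|_{L^2(\T)}$.

(1) Take for $\phi$ the Dirichlet kernel centred at $x$, normalized by
$\phi(x)=1$. Its norm is of order $N^{-d/2}\asymp\tau^{\nu/2}$, and
$\frac12-k+\frac\nu2=-H_k$.

(2) Take $\tau=t$, and write $\sigma=\gamma(t'-t)$. By orthogonal projection in
$E$, there is $\phi\in E$ with $\phi(x)=1$, $(\e^{-\sigma\Lambda}\phi)(x')=0$ and
$\|\phi\|_{L^2(\T)}^{-2}=\min_{a\in\R}S(a)$, provided this minimum is positive.
Here
\[
S(a)=\sum_{|j|_\infty\le N}
\big|1-a\e^{-\sigma\lambda_j}\e^{2\pi\mathrm ij\cdot(x-x')}\big|^2 .
\]
It suffices to prove $S(a)\gtrsim N^d\vartheta^2$, and we may assume $a\ne0$.

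For $r\ge0$ we have $|1-r\e^{\mathrm i\omega}|\ge\frac12|1-\e^{\mathrm i\omega}|$.
The modulus of the normalized Dirichlet kernel at $x-x'$ is at most
$1-c(1\wedge N^2|x-x'|^2)$. Hence, for either sign of $a$,
$S(a)\gtrsim N^d(1\wedge N^2|x-x'|^2)$.

Next, let $r_j=|a|\e^{-\sigma\lambda_j}$. If $|j|\le N/4$ and $N/2\le|j'|\le N$,
then $|\log r_j-\log r_{j'}|\gtrsim|\sigma|/t$. So
$|1-r_j|\gtrsim1\wedge(|\sigma|/t)$ holds throughout at least one of these two
sets of frequencies. Each has $\gtrsim N^d$ elements, which gives
$S(a)\gtrsim N^d(1\wedge\sigma^2/t^2)$.
\end{proof}

Below, $g=\partial_\ee F$ means that
$F(y+a\ee)-F(y)=\int_0^ag(y+r\ee)\d r$ for all $y$ and $a$.

\begin{lem}\label{ibp}
For $1\le i\le p$, let $\Phi_i$ be an $\ee_i$-control at $z_i$ which avoids all
$z_l$, $l\ne i$. Let $g_i=\bar g_i+\partial_{\ee_i}F_i$, where
$g_i,\bar g_i,F_i$ are bounded Borel functions on $\R^{nm}$. Then
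\[
\Big|\E\prod_{i=1}^pg_i(\Xi(z_i))\Big|
\le\sqrt{p!}\prod_{i=1}^p\big(\|\bar g_i\|_\infty+\|\Phi_i\|\|F_i\|_\infty\big).
\]
\end{lem}

\begin{proof}
Expand the product. Consider the term containing $\partial_{\ee_i}F_i$ for
$i\in S$ and $\bar g_i$ for $i\notin S$, and put
$\bar g=\prod_{i\notin S}\bar g_i(\Xi(z_i))$. With
$\Phi=\sum_{i\in S}a_i\Phi_i$, the Cameron--Martin formula reads
\[
\E\Big[\bar g\prod_{i\in S}F_i(\Xi(z_i)+a_i\ee_i)\Big]
=\E\Big[\bar g\prod_{i\in S}F_i(\Xi(z_i))\;\e^{W(\Phi)-\|\Phi\|^2/2}\Big].
\]
The same formula shows that the left side is continuous in $a$ when each $F_i$
is replaced by $\partial_{\ee_i}F_i$. We may therefore differentiate once in
each $a_i$ at $a=0$. On the left we obtain the term in question. On the right,
the exponential becomes the Wick product of the $W(\Phi_i)$, $i\in S$, whose
$L^2$-norm is at most $\sqrt{p!}\prod_{i\in S}\|\Phi_i\|$.
\end{proof}

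\begin{prp}\label{corr}
Let $\ee$ have level $k$, and let $v(z)$ be a component of
$\partial_\ee b^\vv_t(x,\Xi(z))$.
\begin{enumerate}
\item[$(1)$] If $k=1$ and $p$ is even, then for $0\le t<t'\le T$,
\[
\E\Big|\int_t^{t'}v(r,x)\d r\Big|^p\ls_p(t'-t)^{p(1-H)}.
\]
\item[$(2)$] If $k\ge2$ and $I\subset[a,2a]\cap[0,T]$ is an interval, $a>0$, then
\[
\iint_{(I\times\T)^2}|\E\,v(z)v(z')|\,\d z\,\d z'\ls J|I|a^{1-2H_k}.
\]
\item[$(3)$] Every component $g$ of $(b-b^\vv)(\Xi)$ satisfies
\[
\iint_{([0,T]\times\T)^2}|\E\,g(z)g(z')|\,\d z\,\d z'\ls\vv^{1/(2n)} .
\]
\end{enumerate}
\end{prp}

\begin{proof}
(1) Let $t=r_0<r_1<\dots<r_{p+1}=t'$ and $d_i=r_i-r_{i-1}$. Use Lemma
\ref{control}(1) at $(r_i,x)$ with $\tau=d_i\wedge d_{i+1}$. Lemma \ref{ibp}
gives
\[
\Big|\E\prod_{i=1}^pv(r_i,x)\Big|\ls\prod_{i=1}^p\big(d_i^{-H}+d_{i+1}^{-H}\big).
\]
After expansion, each $d_i^{-1}$ occurs to a power at most $2H<1$. Integration
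over the simplex proves (1).

(2) For $z\neq z'$ in $I\times\T$, put
\[
\vartheta(z,z')=1\wedge\Big(a^{-1/(2\theta)}|x-x'|+\frac{|\gamma||t-t'|}a
+\Big(\frac{|t-t'|}a\Big)^{H_k}\Big).
\]
By the two parts of Lemma \ref{control}, each of the points has an
$\ee$-control which avoids the other and has norm $\ls a^{-H_k}/\vartheta$.
Let $b^{\vv,r}$ be the convolution of $b^\vv$ with $\varphi_r$ along $\ee$. Then
$\|\partial_\ee b^{\vv,r}\|_\infty\ls r^{\alpha-1}$ and
$\|b^\vv-b^{\vv,r}\|_\infty\ls r^\alpha$. Apply Lemma \ref{ibp} to this splitting,
with $r=a^{H_k}\vartheta$. Since also $|v|\ls\vv^{\alpha-1}$ and $a\le T$, we get
\[
|\E\,v(z)v(z')|\ls a^{-2H_k}(\vartheta\vee\vv)^{-(2-2\alpha)} .
\]
For fixed $z$ and $r\in(0,1]$, the set of $z'\in I\times\T$ with
$\vartheta\le r$ has measure $\ls ar^d$. If $\gamma\neq0$, it has measure
$\ls ar^{d+1}$. If $d=1$, it has measure $\ls ar^{1+1/H_k}\le ar^{1+1/H_n}$. In
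each of our cases the measure is therefore $\ls ar^{2-2\alpha}$. Summing over
dyadic $r\in[\vv,1]$ gives
$\int(\vartheta\vee\vv)^{-(2-2\alpha)}\d z'\ls aJ$, and (2) follows.

(3) Mollify one variable at a time. This writes each component of $b-b^\vv$ as
a sum of $nm$ bounded terms $\partial_\ee F$ with $\|F\|_\infty\ls\vv$. Indeed,
the Dirac mass minus $\varphi_\vv$ is the derivative of a function of $L^1$-norm
$O(\vv)$. If $t$, $t'$ and $|t-t'|$ all exceed $\vv^{1/(2n)}$, Lemma
\ref{control}(1) gives controls of norm $\ls\vv^{-1/2}$. Then
$|\E\,g(z)g(z')|\ls\vv$ by Lemma \ref{ibp}. The remaining pairs $(z,z')$ have
measure $\ls\vv^{1/(2n)}$.
\end{proof}

\section{Comparison with the mollified equation}

The aim of this section is the following estimate.

\begin{prp}\label{main}
Let $f$ be predictable with $|f|\le\|b\|_\infty$, and let $Z=\Xi+K*f$. Let
$\zeta\le T$ be a random time such that $f=b(Z)$ on $[0,\zeta]\times\T$. Then
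\[
\lim_{\vv\downarrow0}\P\big(\|Z-Z^\vv\|_{L^2([0,\zeta]\times\T)}>\vv^{1/(20n)}\big)=0 .
\]
\end{prp}

\subsection{Linearization}

Put $Z^{(\kappa)}=\kappa Z+(1-\kappa)Z^\vv$ for $\kappa\in[0,1]$. On
$[0,T]\times\T$, define
\[
V_k=\int_0^1(\nabla_{y^k}b^\vv)(Z^{(\kappa)})\,\d\kappa,\qquad
\mathcal E=(b-b^\vv)(Z),
\]
and extend these fields by zero. Then $|V_k|\ls1/\vv$, and for $t\le T$,
\[
b(Z)-b^\vv(Z^\vv)=\sum_kV_k(Z-Z^\vv)^k+\mathcal E.
\]
Let $G=(\partial_t+\Lambda)^{-1}$, with zero initial value, and let $\Gamma_k$
be the operator with symbol
$(\mu+\lambda)(\mu+\gamma\lambda)^{n-k}/P(\mu,\lambda)$. Thus
$K_k*g=\Gamma_kGg$. These operators are causal: the output up to a given time
depends only on the input up to that time. By {\bf(H2)}, the symbol of
$\Gamma_1$ is bounded for $\operatorname{Re}\mu>0$, $\lambda\ge0$. For $k\ge2$,
the operator $\Gamma_k$ has kernel $(\partial_t+\Lambda)K_k$.

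For $0<\tau\le T$, put $G_\tau=\e^{-t/\tau}G\e^{t/\tau}$, and define
$\Gamma_{k,\tau}$ likewise. On $L^2(\R\times\T)$ these are Fourier multipliers
with $\|G_\tau\|\le\tau$, $\|\partial_tG_\tau\|\le1$ and
$\|\Gamma_{k,\tau}\|\ls1$. On $L^2([0,T]\times\T)$, define
\[
B=GV_1\Gamma_1,\qquad A=\sum_{k\ge2}GV_k\Gamma_k .
\]
Conjugating by $\e^{t/\tau}$ and letting $\tau\downarrow0$, we see that $B$ and
$A+B$ have spectral radius zero. So $\mathcal R=\sum_{l\ge0}B^l$ is well
defined, and there is a unique solution $w$ to $w=Bw+Aw+G\mathcal E$, that is,
\begin{equation}\label{lin}
w=\mathcal RAw+\mathcal RG\mathcal E .
\end{equation}
The field $G(f-b^\vv(Z^\vv))$ solves the same equation on $[0,\zeta]$. By
causality it equals $w$ there, so that
\begin{equation}\label{red}
\|Z-Z^\vv\|_{L^2([0,\zeta]\times\T)}\ls\|w\|_{L^2([0,T]\times\T)} .
\end{equation}

To use Section 2, fix $L>0$ and let
\[
\Omega_L=\Big\{\Big|\int_0^T\langle f,\d W\rangle\Big|
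+\Big|\int_0^T\langle b^\vv(Z^\vv),\d W\rangle\Big|\le L\Big\}.
\]
Then $\P(\Omega_L^c)\ls L^{-2}$, uniformly in $\vv$. We have
$Z^{(\kappa)}=\Xi+K*f^\kappa$ with $f^\kappa=\kappa f+(1-\kappa)b^\vv(Z^\vv)$. By
Girsanov's theorem, $Z^{(\kappa)}$ has the law of $\Xi$ on $[0,T]$ under a
measure $\mathbb Q^\kappa$ such that $\d\P/\d\mathbb Q^\kappa\ls\e^L$ on
$\Omega_L$. From now on constants may depend on $L$. Writing $\P_L$ for the
restriction of $\P$ to $\Omega_L$ and $\E_L$ for its integral, we obtain
\begin{equation}\label{gir}
\sup_{\kappa\in[0,1]}\E_LF(Z^{(\kappa)})\ls\E F(\Xi)
\quad\text{for all Borel functionals }F\ge0 .
\end{equation}

Let $\D=\{2^{-i}T:i\ge0\}$. A dyadic interval is an interval
$[i\tau,(i+1)\tau]\subset[0,T]$ with $\tau\in\D$ and $i$ an integer. We write
$\delta_hy=y(\cdot+h)-y$ for increments in time.

\subsection{The components without noise}

For a dyadic interval $I$ and $\tau\in\D$, define an operator on
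$L^2(\R\times\T)$ by
\[
A_{I,\tau}=\sum_{k\ge2}G_\tau1_IV_k\Gamma_{k,\tau}1_{[0,T]} .
\]

\begin{lem}\label{HS}
For $h\in\D$,
\[
\E_L\|A_{I,\tau}\|^2\ls\tau^{2H}\Theta,\qquad
\E_L\|\delta_hA_{I,\tau}\|^2\ls h^{2H}\Theta .
\]
Here one may always take $\Theta=J^3$. If $I=[i\tau,(i+1)\tau]$ with $i\ge1$, one
may take $\Theta=Ji^{-1-2H}$.
\end{lem}

\begin{proof}
We bound Hilbert--Schmidt norms. By Jensen's inequality in $\kappa$ and
\eqref{gir}, it suffices to treat one $k$, with $V_k$ replaced by a scalar field
$v$ as in Proposition \ref{corr}. Let $S$ be the kernel of $G_\tau$ or of
$\delta_hG_\tau$, and let $U$ be that of $\Gamma_{k,\tau}1_{[0,T]}$. For an
interval $I'\subset[0,T]$,
\begin{equation}\label{hsf}
\|S1_{I'}vU\|_{HS}^2=\iint_{(I'\times\T)^2}v(z)v(z')
\langle S(\cdot,z),S(\cdot,z')\rangle\langle U(z,\cdot),U(z',\cdot)\rangle
\,\d z\,\d z' .
\end{equation}
With $\mu_j=\lambda_j+1/\tau$, the quantity $\|S(\cdot,z)\|^2$ equals
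\[
\sum_j\frac1{2\mu_j}\ls\tau^{2H}\qquad\text{or}\qquad
\sum_j\frac{1-\e^{-h\mu_j}}{\mu_j}\ls h^{2H},
\]
respectively, by \eqref{weyl}. By \eqref{ker},
$\|U(z,\cdot)\|\ls(t\wedge\tau)^{H_k-1}$.

If $I'\subset[a,2a]$, Proposition \ref{corr}(2) bounds the expectation of
\eqref{hsf} by $\sup_z\|S(\cdot,z)\|^2$ times a constant multiple of
\[
J|I'|a^{1-2H_k}(a\wedge\tau)^{2H_k-2}
\le J\,\frac{|I'|}a\Big(\frac{a\wedge\tau}a\Big)^{2H}.
\]
Taking $I'=I$ and $a=i\tau$ gives the second choice of $\Theta$. In general,
split $I$ into $O(J)$ intervals contained in sets $[a,2a]$, and one interval
contained in $[0,\vv]$. Each of the former contributes a factor $O(J)$. The last
contributes $O(1)$, because $|v|\ls1/\vv$. The triangle inequality gives
$\Theta=J^3$.
\end{proof}

\subsection{The component with noise}

Fix an even integer $p\ge\max\{2/\nu,64/H\}$, and define $s$ by
$2s=1-(1+\nu)/p$. Then $\max\{H,\frac14\}<s<\frac12$. Put
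\[
M_h=J^{2/p}\big(h^{-H}\wedge\vv^{-1}\big),\qquad
V_1^h(t,x)=\frac1h\int_t^{t+h}V_1(r,x)\d r .
\]
Note that
\begin{equation}\label{sums}
\sum_{h\in\D}M_hh^s\ls J^{2/p},\qquad\sum_{h\in\D}M_hh^H\ls J^{1+2/p}.
\end{equation}
Let $\Omega'$ be the event that $\|V_1^h\|_{L^p(\R\times\T)}\le M_h$ for all
$h\in\D$. This inequality always holds when $h^{-H}\ge1/\vv$. For each of the
other $O(J)$ values of $h$, Proposition \ref{corr}(1) and \eqref{gir} give
$\E_L\|V_1^h\|_{L^p}^p\ls h^{-pH}$. Hence, by Markov's inequality,
\begin{equation}\label{om}
\P(\Omega_L\setminus\Omega')\ls1/J .
\end{equation}
For $\tau\in\D$, put $B_\tau=G_\tau V_1\Gamma_{1,\tau}$ and
\[
Q_\tau(y)=\sum_{h\in\D,\,h\le\tau}M_h\big(\|\delta_hy\|+(h/\tau)^s\|y\|\big).
\]

\begin{lem}\label{young}
There is a deterministic $\tau_*\in\D$ with $1/\tau_*\ls J^{H/8}$ such that, on
$\Omega'$, for all $\tau\in\D$ with $\tau\le\tau_*$ and all
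$y\in L^2(\R\times\T)$,
\[
\sum_{l\ge1}\|B_\tau^ly\|\ls\tau^{2s}Q_\tau(y).
\]
\end{lem}

\begin{proof}
Let $1/p'=1-1/p$ and $1/r=1/2-1/p$. Since
$V_1^h-V_1^{2h}=-\frac12\delta_hV_1^h$, and $V_1^h\to V_1$ in $L^p$ as $h\to0$,
summation over $h\in\D$ gives
\[
\Big|\int V_1\psi\Big|\le M_\tau\|\psi\|_{L^{p'}}
+\sum_{h<\tau}M_h\|\delta_h\psi\|_{L^{p'}} .
\]
We apply this to a product and use H\"older's inequality:
\begin{equation}\label{bil}
|\langle V_1y,\phi\rangle|\ls M_\tau\|y\|\|\phi\|_{L^r}
+\sum_{h<\tau}M_h\big(\|\delta_hy\|\|\phi\|_{L^r}+\|y\|\|\delta_h\phi\|_{L^r}\big).
\end{equation}

Regard $k(t)=1_{t>0}\e^{-t/\tau}\e^{-t\Lambda}$ as an operator from $L^2(\T)$ to
$L^r(\T)$. The Hausdorff--Young inequality and \eqref{weyl} give
$\|k(t)\|+t\|k'(t)\|\ls t^{-\nu/p}\e^{-t/(2\tau)}$. Consequently the
$L^{p'}(\d t)$-norms of $k$ and $\delta_hk$ are $O(\tau^{2s})$ and $O(h^{2s})$.
Let $\phi=G_\tau^*\phi_0$ with $\|\phi_0\|=1$. By Young's inequality, for
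$h,h'\le\tau$,
\[
\|\phi\|_{L^r}\ls\tau^{2s},\qquad
\|\delta_{\pm h}\phi\|_{L^r}\ls h^{2s}\le(h\tau)^s,\qquad
\|\delta_h\delta_{-h'}\phi\|_{L^r}\ls(h\wedge h')^{2s}\le(hh')^s .
\]
Use \eqref{bil} with $\phi$ and with $\delta_{-h'}\phi$. Since $\Gamma_{1,\tau}$
is bounded and commutes with $\delta_h$, we obtain
\[
\|B_\tau y\|\ls\tau^{2s}Q_\tau(y),\qquad
\|\delta_{h'}B_\tau y\|\ls(h'\tau)^sQ_\tau(y).
\]
By \eqref{sums}, $Q_\tau(B_\tau y)\le C\tau^sJ^{2/p}Q_\tau(y)$. Let $\tau_*$ be
the largest element of $\D$ with $C\tau_*^sJ^{2/p}\le\frac12$. Then
$Q_\tau(B_\tau^ly)\le2^{-l}Q_\tau(y)$ for $\tau\le\tau_*$, which gives the
estimate. Finally, $2/(ps)\le8/p\le H/8$.
\end{proof}

\subsection{Proof of Proposition \ref{main}}

We split $[0,T]$ into random intervals on which $\mathcal RA$ is a contraction.
The point is that the number of intervals is smaller than $J$ by a power. We
say that a statement holds \emph{with high probability} if the $\P_L$-measure
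of its failure tends to zero with $\vv$. By \eqref{om}, this applies to
$\Omega'$.

\medskip
(a) \emph{Bounds on $\mathcal RA$.} Put
\[
Y_{I,\tau}=\|A_{I,\tau}\|+\tau^{2s}\sum_{h\in\D,\,h\le\tau}
M_h\big(\|\delta_hA_{I,\tau}\|+(h/\tau)^s\|A_{I,\tau}\|\big).
\]
By Lemma \ref{HS}, \eqref{sums} and $s>H$,
\begin{equation}\label{Y}
\E_LY_{I,\tau}^2\ls\big(\tau^{2H}+\tau^{4s}J^{2+4/p}\big)\Theta .
\end{equation}
Let $g$ be supported in a dyadic interval $I$ with left endpoint $a$. By
causality, on $I$ we have
\[
\e^{-(t-a)/\tau}\mathcal RAg=\sum_{l\ge0}B_\tau^lA_{I,\tau}\big(\e^{-(t-a)/\tau}g\big).
\]
Take $\tau=|I|$, and then $I=[0,T]$ with $\tau=\tau_*$. Lemma \ref{young} shows
that, on $\Omega'$,
\[
\|1_I\mathcal RA1_I\|\le C_1Y_{I,|I|}\quad\text{if }|I|\le\tau_*,\qquad
\|\mathcal RA\|\ls\e^{T/\tau_*}Y_{[0,T],\tau_*}.
\]
In view of \eqref{Y}, with high probability,
\begin{equation}\label{glob}
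\|\mathcal RA\|\le\exp(CJ^{H/8}).
\end{equation}

(b) \emph{The partition.} Let $\tau_0=J^{H/4-1}$, which is below $\tau_*$ for
small $\vv$. Call a dyadic interval $I$ bad if $|I|>\tau_0$ or
$C_1Y_{I,|I|}>\frac12$, and good otherwise. There are $O(J^{1-H/4})$ dyadic
intervals longer than $\tau_0$. For $\tau\le\tau_0$ and $i\ge1$, \eqref{Y} gives
\[
\P_L\big([i\tau,(i+1)\tau]\text{ is bad}\big)\ls1\wedge\big(a_\tau i^{-1-2H}\big),
\qquad a_\tau:=J\tau^{2H}+J^{3+4/p}\tau^{4s}.
\]
The sum over $i$ is $\ls a_\tau^{1/(1+2H)}$. Since $4s\ge2-4/p$,
\[
3+\frac4p-4s\Big(1-\frac H4\Big)\le1+\frac8p+\frac H2\le1+H ,
\]
and hence $a_\tau\ls J^{1+H}(\tau/\tau_0)^{2H}$. Summing over $\tau\le\tau_0$, we
obtain a total of order at most $J^{(1+H)/(1+2H)}\le J^{1-H/2}$. The interval
$[0,\tau]$ is bad with $\P_L$-measure $\ls1\wedge(J^6\tau^{2H})$, and these terms
add up to $O(\log J)$.

Thus the number of bad intervals has $\P_L$-integral $O(J^{1-H/4})$. When this
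number is finite, the maximal good intervals partition $[0,T]$, and their number
exceeds it by at most one. So, with high probability, there is a partition
$0=t_0<\dots<t_N=T$ with
\begin{equation}\label{part}
N\le J^{1-3H/16},\qquad
\|1_{[t_{i-1},t_i]}\mathcal RA1_{[t_{i-1},t_i]}\|\le\tfrac12\quad(1\le i\le N).
\end{equation}

(c) \emph{The error term.} Let $y=G_{\tau_*}(\e^{-t/\tau_*}\mathcal E)$. Expand
$\|y\|^2$ as in \eqref{hsf}. By \eqref{gir} with $\kappa=1$ and Proposition
\ref{corr}(3), $\E_L\|y\|^2\ls\vv^{1/(2n)}$. Hence $\|y\|\le\vv^{1/(8n)}$ with
high probability. As $\mathcal E$ is bounded and $\|\partial_tG_{\tau_*}\|\le1$,
\[
\|\delta_hy\|\ls h\wedge\|y\|\le h^s\|y\|^{1-s}.
\]
Lemma \ref{young} and \eqref{sums} now give, with high probability,
\begin{equation}\label{err}
\|\mathcal RG\mathcal E\|\ls\e^{T/\tau_*}J^{2/p}\big(\|y\|+\|y\|^{1-s}\big)
\le\exp(CJ^{H/8})\,\vv^{1/(16n)} .
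\end{equation}

(d) \emph{Conclusion.} By \eqref{lin}, \eqref{part} and causality,
\[
\|1_{[t_{i-1},t_i]}w\|\le2\|\mathcal RA\|\,\|1_{[0,t_{i-1}]}w\|
+2\|\mathcal RG\mathcal E\| .
\]
Iterating, and then using \eqref{glob}--\eqref{err}, we find that with high
probability
\[
\|w\|\le(3+2\|\mathcal RA\|)^N\|\mathcal RG\mathcal E\|
\le\exp(CJ^{1-H/16})\,\vv^{1/(16n)}=\vv^{1/(16n)-o(1)} .
\]
By \eqref{red}, the upper limit of the probability in Proposition \ref{main} is
$O(L^{-2})$, with a constant independent of $L$. It remains to let
$L\to\infty$. \qed

\section{Separation of solutions below the threshold}

In this section $d=m=T=1$ and $\gamma=0$. The drift will depend on a Taylor
polynomial of $u$ which is almost constant on long time intervals. Such a
polynomial can be formed from the state precisely because $\gamma=0$.

\begin{prp}\label{sep}
Let $\alpha>0$ and $0<\alpha_*-\alpha<1/(2n)$. There are an integer $j_0$ and a
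Borel drift $b$ with the following properties. It satisfies $|b|\le1$, is
$\alpha$-H\"older in $y$ uniformly in $(t,x)$, and is Lipschitz in $y$ uniformly
for $t$ away from $0$. Let $u_i$ and $\tilde u_i$ solve \eqref{eq} with drift
$1_{t\ge1/i}\,b$, where $u_i(0)=0$, $\tilde u_i(0)=-2^{-i}$, and the other
initial values vanish. Then
\[
\limsup_{i\to\infty}
\P\Big(\sup_x|u_i-\tilde u_i|(1/j_0,x)\ge2^{-j_0}\Big)\ge\frac14 .
\]
\end{prp}

\begin{proof}
(a) \emph{A random drift.} Choose $H'<H$ close to $H$ and $\eta>0$ small. With
$H_n'=n-1+H'$, we can arrange that
\[
\beta:=1-\alpha-\frac{1+\eta}2\Big(1+\frac1{H_n'}\Big)
\quad\text{satisfies}\quad4\eta\le\beta\le\frac1{2n},
\]
because $\beta\to\alpha_*-\alpha$ as $\eta\to0$ and $H'\to H$. For $j>j_0$, let
$N=2^j$, and choose negative powers of two, $a,\tau,\ell$, within a factor $2$ of
\[
N^{-3\beta/2},\qquad N^{-(1+\eta)/H_n'},\qquad N^{-1-\eta},
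\]
respectively. Then $\tau\le a$ for large $j$, and
\[
\sigma=\sigma_j:=N^{-\alpha}(\tau\ell)^{1/2}\asymp N^{\beta-1}.
\]
Put $t_j=1/j$. The strips $S_j=[t_j,t_j+a)\times\T$ are disjoint if $j_0$ is
large. Divide $S_j$ into cells $q=[r_q,r_q+\tau)\times[x_q,x_q+\ell)$. The cells
with the same $r_q$ form a layer. To each cell attach $\xi_q$, uniform on
$[1,2]$, and $\omega_q$, uniform on $[0,2\pi)$. All these variables are
independent of each other and of $W$, and their law is denoted by $\mathbf P$.
For $(t,x)\in q\subset S_j$, define
\[
b_t(x,y)=N^{-\alpha}\cos\big(N\xi_qY_q(t,y)+\omega_q\big),\qquad
Y_q(t,y)=\sum_{l=0}^{n-1}\frac{(r_q-t)^l}{l!}\,y^{n-l}.
\]
Put $b=0$ off the strips. Every realization has the stated regularity.

\medskip
(b) \emph{Freezing the noise.} By \eqref{ker},
$\|\partial_xK_n(t,\cdot)\|_{L^2(\T)}^2\ls t^{2n-2-3\nu}$, and $2n-2-3\nu>-1$.
Hence $\partial_xK_n*f$ is uniformly bounded for $|f|\le1$, and
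$\partial_x\Xi^n$ is continuous by Kolmogorov's criterion. So there are a
constant $L$ and an event of $\P$-probability at least $\frac12$ on which every
field $\Xi+K*f$ with $|f|\le1$ has the following properties. Its first component
is $H'$-H\"older in $t$ and its last component is Lipschitz in $x$, both with
constant $L$.

Fix $W$ in this event and fix $i>j_0$. Denote the two solutions by $u,\tilde u$,
their states by $Z,\tilde Z$, and put $\delta=u-\tilde u$. Write $\|\cdot\|_2$
for the norm of $L^2(\mathbf P)$. Constants below do not depend on $W$, $i$, $j$
or $j_0$. Consider the events
\[
\mathcal O_j=\Big\{\operatorname{Leb}\{x:|\delta(t_j,x)|<2^{-j}\}\le j^{-2n}\Big\}.
\]
Since $\delta(t_i,\cdot)=2^{-i}$, the event $\mathcal O_i$ is certain. We shall
prove that, for large $j_0$,
\begin{equation}\label{step}
\mathbf P(\mathcal O_j\setminus\mathcal O_{j-1})\ls j^{4n}2^{-\eta j/2},
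\qquad j_0<j\le i .
\end{equation}

(c) \emph{The response to one strip.} Let $\mathscr H_q$ be generated by the
random coefficients of all layers earlier in time than $q$. Suppose that, for
$z\in q$, the variable $R(z)$ is a function of these coefficients and of
$(\xi_q,\omega_q)$, and is centred given $\mathscr H_q$. Then the integrals of
$gR$ over different cells are orthogonal for deterministic $g$, and therefore
\begin{equation}\label{orth}
\Big\|\int_{S_j}gR\Big\|_2\le(\tau\ell)^{1/2}\|g\|_{L^2(S_j)}\sup_z\|R(z)\|_2 .
\end{equation}
On the layer of $q$, define $Z^\circ=Z-K*(1_{t\ge r_q}b(Z))$. This field is
$\mathscr H_q$-measurable. As $\omega_q$ is uniform, \eqref{orth} applies to
$R=b(Z^\circ)$, with right side at most $\sigma\|g\|_{L^2(S_j)}$.

For $z\in q$, the difference $Y_q(t,Z(z))-Y_q(t,Z^\circ(z))$ is the integral of
$b(Z)$ over the layer against a deterministic kernel. By \eqref{L2}, this kernel
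has $L^2$-norm $\ls\tau^{H_n}\ls N^{-1-\eta}$. Since $b$ has Lipschitz constant
$2N^{1-\alpha}$ as a function of $Y_q$, the quantity
$e_j=\sup_{z\in S_j}\|(b(Z)-b(Z^\circ))(z)\|_2$ satisfies
$e_j\ls N^{-\eta}(\sigma+e_j)$. Thus, for large $j_0$,
\begin{equation}\label{resp}
e_j\ls\sigma,\qquad
\Big\|\int_{S_j}g\,b(Z)\Big\|_2\ls\sigma\|g\|_{L^2(S_j)} .
\end{equation}
The same holds for $\tilde Z$. Taking for $g$ a translate of $K_{n-1}$, we get
$\|\partial_t\delta(t,x)\|_2\ls\sum_{l\ge j}\sigma_l\ls\sigma$ for $t\le t_j+a$.
Hence
\begin{equation}\label{frozen}
\|\delta(t,x)-\delta(t_j,x)\|_2\ls a\sigma\ls N^{-1-\eta},\qquad(t,x)\in S_j .
\end{equation}

(d) \emph{Reduction to independent variables.} Let $\mathscr G$ be generated by
the coefficients of the strips earlier in time than $S_j$. For $q\subset S_j$,
put $\omega_q'=\omega_q+N\xi_qu(r_q,x_q)$ modulo $2\pi$, and
\[
F_q=N^{-\alpha}\big[\cos\omega_q'-\cos\big(\omega_q'-N\xi_q\delta(t_j,x_q)\big)\big].
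\]
Given $\mathscr H_q$, the pairs $(\xi_q,\omega_q')$ of one layer are independent
and have the law of $(\xi_q,\omega_q)$. So, given $\mathscr G$, all the $F_q$
are independent and centred.

By Taylor's formula and (b), for $z\in q$,
\[
|Y_q(t,Z^\circ(z))-u(r_q,x_q)|\ls\tau^{H_n'}+\ell\ls N^{-1-\eta},
\]
and likewise for $\tilde Z^\circ$ and $\tilde u$. Together with \eqref{frozen},
this shows that $R=b(Z^\circ)-b(\tilde Z^\circ)-F_q$ satisfies
$\|R(z)\|_2\ls N^{-\alpha-\eta}$. It is also centred given $\mathscr H_q$.

Fix $x\in\T$. Let $g(t,x')=K_n(t_{j-1}-t,x-x')$, which is bounded by \eqref{ker},
and let $g_q=\int_qg$. By \eqref{orth} and the first bound in \eqref{resp},
\begin{equation}\label{dec}
\delta(t_{j-1},x)=X+\sum_{q\subset S_j}g_qF_q+X',\qquad
\|X'\|_2\ls\sigma\sqrt a\,N^{-\eta}+\sigma a\ls\sigma\sqrt a\,N^{-\eta},
\end{equation}
where $X$ is $\mathscr G$-measurable.

\medskip
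(e) \emph{Anti-concentration.} Call $q$ active if $|\delta(t_j,x_q)|\ge1/(2N)$.
For such a cell, the conditional variance of $F_q$ is
\[
N^{-2\alpha}\int_1^2\big(1-\cos(N\xi\,\delta(t_j,x_q))\big)\d\xi\gtrsim N^{-2\alpha}.
\]
By (b), $|\delta(t_j,\cdot)|<1/N$ on the spatial projection of every inactive
cell. So, on $\mathcal O_j\in\mathscr G$, the inactive cells have total measure
at most $aj^{-2n}$. Since $\int_\T K_n(t,x)\d x=t^{n-1}/(n-1)!$ and
$t_{j-1}-t_j\ge j^{-2}$, it follows for large $j$ that
\[
\sum_{q\text{ active}}g_q\ge a\big(cj^{-2(n-1)}-Cj^{-2n}\big)\ge aj^{-2n}.
\]
There are $a/(\tau\ell)$ cells in $S_j$. By the Cauchy--Schwarz inequality, the
sum in \eqref{dec} has conditional variance $\gtrsim\sigma^2aj^{-4n}$ on
$\mathcal O_j$.

Put $\varrho=\sigma\sqrt a\,N^{-\eta/2}$. Then $\varrho\gtrsim N^{-1+\beta/8}$,
so $\varrho\ge2/N$ for large $j$. Each term of the sum is at most
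$CN^{-\alpha}\tau\ell\ls\sigma\sqrt{a\ell}\ls\varrho$ in absolute value. By the
Berry--Esseen theorem, on $\mathcal O_j$,
\[
\mathbf P\Big(\Big|X+\sum_qg_qF_q\Big|\le2\varrho\ \Big|\ \mathscr G\Big)
\ls j^{2n}N^{-\eta/2}.
\]
Also $\mathbf P(|X'|>\varrho)\ls N^{-\eta}$. Therefore
\[
\mathbf P\big(\mathcal O_j,\ |\delta(t_{j-1},x)|<2/N\big)\ls j^{2n}N^{-\eta/2}.
\]
Integration in $x$ and Markov's inequality prove \eqref{step}.

\medskip
(f) Choose $j_0$ so large that \eqref{step} gives
$\mathbf P(\mathcal O_{j_0})\ge\frac12$ for all $i>j_0$. By (b), the event in the
proposition then has $\mathbf P\otimes\P$-probability at least $\frac14$ for every
such $i$. By the reverse Fatou lemma, some realization of $b$ has the required
property.
\end{proof}

\section{Proofs of Theorem \ref{T1} and Theorem \ref{T2}}

\begin{proof}[Proof of Theorem $\ref{T1}$ and Theorem $\ref{T2}(1)$]
It suffices to work on $[0,T]$ for each $T\ge1$.

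(a) Let $b$ be bounded. By Proposition \ref{main} with $f=b(Z)$ and $\zeta=T$,
every solution $Z$ is the limit of $Z^\vv$ in probability, at the stated rate.
Two solutions driven by the same $W$ thus coincide. Moreover, every solution is
strong, since each $Z^\vv$ is an adapted functional of $W$.

A solution exists on some probability space. Indeed, by Girsanov's theorem,
$\Xi$ solves \eqref{eq} with the driving process
$W-\int_0^\cdot b(\Xi)\d t$ under an equivalent measure. Being an adapted
functional of its driving process, this solution transfers to any probability
space carrying $W$. This proves Theorem \ref{T1}(1) and Theorem \ref{T2}(1).

(b) Under the assumptions of Theorem \ref{T1}(2), the linear growth bound is
preserved by the reduction to $Z^0=0$. Let $Z_R$ be the solution with the
bounded drift $b_R=1_{|y|\le R}\,b$. Let $Z$ be a solution with drift $b$, or
with drift $b_{R'}$ for some $R'>R$, and put
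$\zeta=T\wedge\inf\{t:\sup_x|Z(t,x)|\ge R\}$. Apply Proposition \ref{main} to the
drift $b_R$ with $f=b_R(Z)$. It shows that $Z=Z_R$ on $[0,\zeta]$. This gives
pathwise uniqueness, and also the consistency of the fields $Z_R$.

By \eqref{L2} and Gronwall's lemma with the integrable kernel $t^{H-1/2}$, we
have $\sup|Z_R|\le C(1+\sup|\Xi|)$ on $[0,T]\times\T$, with $C$ independent of
$R$. So almost surely $Z_R$ does not depend on $R$ once $R$ is large, and the
limit is a strong solution.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T2}(2)$]
We may assume $m=1$, by letting the drift act on one coordinate, and $Z^0=0$, by
translating the drift. We may also assume that $\alpha$ is close to $\alpha_*$.
Take $b$ from Proposition \ref{sep}, and pass to a subsequence of indices $i$
along which the upper limit there is a limit.

The states $Z_i,\tilde Z_i$ differ from $\Xi$ by elements of a fixed compact
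subset of $C([0,1]\times\T;\R^n)$. Along a further subsequence,
$(Z_i,\tilde Z_i,\Xi,W)$ therefore converges in law, where $W$ is regarded as a
continuous path in $H^{-1}(\T)$. As $b$ is bounded and continuous in $y$,
Skorokhod's representation and dominated convergence show that the limits
$Z,\tilde Z$ both solve \eqref{eq} on $[0,1]$ with zero initial value and the
same $W$. The increments of $W$ after time $t$ are independent of
$(Z,\tilde Z,W)$ up to time $t$, because this property passes to the limit. The
event in Proposition \ref{sep} is closed, so $\P(Z\ne\tilde Z)\ge\frac14$. Since
$b=0$ after time $1$, both solutions extend to all times. Hence pathwise
uniqueness fails.

Finally, for any solution, Girsanov's theorem makes
$\hat W=W+\int_0^\cdot b(Z)\d t$ a cylindrical Brownian motion under an
equivalent measure. The field $Z$, the process $W$ and the density are
functionals of $\hat W$ which do not depend on the solution. So the law of
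$(Z,W)$ is unique. If one solution were a functional of $W$, every solution
would be that same functional of its driving process, and pathwise uniqueness
would hold. Thus there is no strong solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} D. Addona, D. A. Bignamini, Pathwise uniqueness in infinite
dimension under weak structure conditions, arXiv:2405.14819.

\bibitem{AMP} D. Addona, F. Masiero, E. Priola (2023), A BSDEs approach to
pathwise uniqueness for stochastic evolution equations, \emph{J. Differential
Equations} 366: 192--248.

\bibitem{ABLM} S. Athreya, O. Butkovsky, K. L\^e, L. Mytnik (2024),
Well-posedness of stochastic heat equation with distributional drift and skew
stochastic heat equation, \emph{Comm. Pure Appl. Math.} 77: 2708--2777.

\bibitem{BGS} O. Butkovsky, I. Gasteratos, M. Salins, Stochastic wave equations
with irregular coefficients: well-posedness and Smoluchowski--Kramers
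approximation with explicit rate, arXiv:2612.47512.

\bibitem{CG} R. Catellier, M. Gubinelli (2016), Averaging along irregular curves
and regularisation of ODEs, \emph{Stoch. Proc. Appl.} 126: 2323--2366.

\bibitem{C} P.-E. Chaudru de Raynal (2017), Strong existence and uniqueness for
degenerate SDE with H\"older drift, \emph{Ann. Inst. Henri Poincar\'e Probab.
Stat.} 53: 259--286.

\bibitem{CHM} P.-E. Chaudru de Raynal, I. Honor\'e, S. Menozzi (2022), Strong
regularization by Brownian noise propagating through a weak H\"ormander
structure, \emph{Probab. Theory Relat. Fields} 184: 1--83.

\bibitem{CH} Z. Chen, Z. Hao, Strong well-posedness of kinetic SDEs with
spatially $1/2$-H\"older drifts, arXiv:2612.34720.

\bibitem{DFPR} G. Da Prato, F. Flandoli, E. Priola, M. R\"ockner (2013), Strong
uniqueness for stochastic evolution equations in Hilbert spaces perturbed by a
bounded measurable drift, \emph{Ann. Probab.} 41: 3306--3344.

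\bibitem{Da} A. M. Davie (2007), Uniqueness of solutions of stochastic
differential equations, \emph{Int. Math. Res. Not.}, Art. ID rnm124.

\bibitem{FF} E. Fedrizzi, F. Flandoli (2011), Pathwise uniqueness and continuous
dependence for SDEs with non-regular drift, \emph{Stochastics} 83: 241--257.

\bibitem{GW} A. Guillin, F.-Y. Wang (2012), Degenerate Fokker--Planck equations:
Bismut formula, gradient estimate and Harnack inequality, \emph{J. Differential
Equations} 253: 20--40.

\bibitem{GP} I. Gy\"ongy, E. Pardoux (1993), On the regularization effect of
space-time white noise on quasi-linear parabolic partial differential equations,
\emph{Probab. Theory Relat. Fields} 97: 211--229.

\bibitem{HR} E. Hess-Childs, K. Rowan, Sharp pathwise nonuniqueness for additive
SDEs, arXiv:2604.23883.

\bibitem{MP} F. Masiero, E. Priola (2017), Well-posedness of semilinear
stochastic wave equations with H\"older continuous coefficients,
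\emph{J. Differential Equations} 263: 1773--1812.

\bibitem{V} A. Yu. Veretennikov (1980), Strong solutions and explicit formulas
for solutions of stochastic integral equations, \emph{Mat. Sb. (N.S.)} 111:
434--452.

\bibitem{WZ} F.-Y. Wang, X. Zhang (2015), Degenerate SDEs in Hilbert spaces with
rough drifts, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 18:
1550026.

\bibitem{Z} A. K. Zvonkin (1974), A transformation of the phase space of a
diffusion process that will remove the drift, \emph{Mat. Sb. (N.S.)} 93:
129--149.

\end{thebibliography}
\end{document}
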